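\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand\Mu{\mathcal{M}^{\mathrm u}}
\newcommand\Mc{\mathcal{M}^{\mathrm c}}
\newcommand\Cu{C^{\mathrm u}}
\newcommand\Cc{C^{\mathrm c}}
\newcommand\hu{h_{\mathrm u}}
\newcommand\hc{h_{\mathrm c}}
\newcommand\Pat{\mathcal{P}}
\newcommand\per{\mathrm{per}}
\newcommand\ft{\widehat}
\DeclareMathOperator{\var}{Var}
\renewcommand{\leq}{\leqslant}
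\renewcommand{\geq}{\geqslant}

\title{Best constants for discrete maximal functions beyond the second derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best constant in the $\ell^p(\Z)$ bound for the $k$th derivative of the discrete maximal function of a characteristic function, for all $1\leq p\leq\infty$ and all $k$ above an explicit absolute threshold. For both the uncentered and the centered operator, the constant comes from a single set of period eight and grows like $\sec^k(\pi/8)$. For the uncentered operator we also show that the constant equals $\frac12$ for every $p$ if and only if $k\in\{2,3,4\}$. Liao, Madrid, Palsson and Weigt had found the uncentered constants for $k\leq2$, and had placed the growth rate between $\sec(\pi/8)$ and $2$.
\end{abstract}

\section{Introduction}

\subsection{Maximal operators and their first derivative}

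For $f:\Z\to\R$ and a finite nonempty interval $J\subset\Z$, let $A_Jf$ be the average of $|f|$ over $J$. The uncentered and centered Hardy--Littlewood maximal functions of $f$ are
\[
\Mu f(n):=\sup_{J\ni n}A_Jf,
\qquad
\Mc f(n):=\sup_{r\geq0}A_{[n-r,n+r]}f.
\]
Derivatives are forward differences: $f'(n)=f(n+1)-f(n)$ and $f^{(k+1)}=(f^{(k)})'$. We write $\|\cdot\|_p$ for the norm of $\ell^p(\Z)$.

The regularity theory of maximal functions began with Kinnunen's Sobolev bound \cite{Ki}. For the uncentered operator on $\R$, the best constant in the $L^p$ bound for the first derivative is now known for every $p$. It is due to Aldaz and P\'erez L\'azaro \cite{AP} for $p=1$, to Aldaz, Colzani and P\'erez L\'azaro \cite{ACP} for $p=\infty$, and to Liao, Madrid and Palsson \cite{LMP} in between. On $\Z$, the best constant is $1$ for $p=1$ \cite{BCHP} and $\frac12$ for $p=\infty$ \cite{GM}.

\subsection{Higher derivatives}

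For general functions there are obstructions already at the second derivative; see \cite{W}. Temur \cite{Te} discovered that characteristic functions on $\Z$ do satisfy a second order bound. This leads to the following constants.

\begin{definition}
For $\bullet\in\{\mathrm u,\mathrm c\}$, $k\geq0$ and $1\leq p\leq\infty$, let $C^\bullet_{k,p}$ be the least constant for which
\[
\|(\M^\bullet\chi_S)^{(k)}\|_p\leq C^\bullet_{k,p}\|\chi_S^{(k)}\|_p
\]
holds whenever $S\subset\Z$ and $\|\chi_S^{(k)}\|_p<\infty$.
\end{definition}

Temur and \"Ozcan obtained bounds of every order, for both operators and finite $S$, from the next inequality.

\begin{theorem}[\cite{TO}]\label{thm:TO}
If $S\subset\Z$ is finite, $k\geq1$ and $1\leq p\leq\infty$, then
$\|\chi_S^{(k)}\|_p\geq(2k+1)^{-1/p}\|\chi_S'\|_p$.
\end{theorem}

They asked whether the factor $(2k+1)^{-1/p}$ can be replaced by $2^{k-O_p(\log^2k)}$.

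The closest work to ours is that of Liao, Madrid, Palsson and Weigt. They computed $\Cu_{k,p}$ for $k=0,1,2$ and estimated it for larger $k$.

\begin{theorem}[\cite{LMPW}]\label{thm:LMPW}
Let $1\leq p\leq\infty$. Then $\Cu_{2,p}=\frac12$, and $\frac12\leq\Cu_{k,p}\leq2^{k-1}(2k+1)$ for $k\geq1$. Moreover,
\begin{equation}\label{eq:old}
1.0824\approx\sec\frac\pi8\leq\liminf_{k\to\infty}(\Cu_{k,p})^{1/k}\leq\limsup_{k\to\infty}(\Cu_{k,p})^{1/k}\leq2.
\end{equation}
\end{theorem}

The lower bound in \eqref{eq:old} comes from the set $\{0,1,2,5\}+8\Z$, which they found by a computer search over periods up to about $30$. For $3\leq k\leq6$, their experiments produced no ratio above $\frac12$. As far as we know, no value of $\Cu_{k,p}$ or $\Cc_{k,p}$ with $k\geq3$ has been determined before.

\section{Main Results}

An overlined word denotes its periodic extension, with the first letter at $0$. For a function $\phi$ of period $N$ we put $\|\phi\|_{p,\per}=(\frac1N\sum_{n=0}^{N-1}|\phi(n)|^p)^{1/p}$, with the maximum when $p=\infty$. Let
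\[
\hu:=\overline{11100100},\qquad \hc:=\overline{11011000},\qquad k_0:=250000.
\]
Thus $\hu$ is the example from \cite{LMPW}, and $\hc$ is a translate of $1-\hu$. On $\{0,\dots,7\}$ we have
\[
\Mu\hu=\left(1,1,1,\tfrac34,\tfrac23,1,\tfrac23,\tfrac34\right),
\qquad
\Mc\hc=\left(1,1,\tfrac45,1,1,\tfrac59,\tfrac8{13},\tfrac59\right).
\]
Our main theorem gives the best constants for all but finitely many $k$.

\begin{theorem}\label{thm:large}
Let $k\geq k_0$, $1\leq p\leq\infty$ and $\bullet\in\{\mathrm u,\mathrm c\}$. Then
\begin{equation}\label{eq:exact}
C^\bullet_{k,p}=\frac{\|(\M^\bullet h_\bullet)^{(k)}\|_{p,\per}}{\|h_\bullet^{(k)}\|_{p,\per}}.
\end{equation}
For $p=\infty$ the constant is attained by $h_\bullet$. For $p<\infty$ it is approached by $h_\bullet\chi_{[0,8m)}$ as $m\to\infty$.
\end{theorem}

In particular, the true growth rate is the lower end of \eqref{eq:old}.

\begin{corollary}\label{cor:asymp}
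Let $m_{k,p}:=\|n\mapsto\cos\frac{(2n+k)\pi}8\|_{p,\per}$, which lies in $[\frac12,1]$ and depends only on $p$ and the parity of $k$. As $k\to\infty$, uniformly in $1\leq p\leq\infty$,
\[
\Cu_{k,p}=\frac{\sqrt2}{24\,m_{k,p}}\sec^k\frac\pi8+O(1),
\qquad
\Cc_{k,p}=\frac{89\sqrt2}{1170\,m_{k,p}}\sec^k\frac\pi8+O(1).
\]
\end{corollary}

At the other end of the range of $k$, the sharp second order bound in Theorem~\ref{thm:LMPW} extends by exactly two orders.

\begin{theorem}\label{thm:34}
For all $1\leq p\leq\infty$ we have $\Cu_{3,p}=\Cu_{4,p}=\frac12$.
\end{theorem}

\begin{theorem}\label{thm:5}
For every $k\geq5$ we have $\Cu_{k,p}>\frac12$ for all sufficiently large finite $p$. It is enough that $p\geq12$ when $k=5$, and that $p\geq5$ when $k=6$.
\end{theorem}

Since $\Cu_{0,1}=\infty$ and $\Cu_{1,1}=1$, the identity $\Cu_{k,p}=\frac12$ holds for all $p$ precisely when $k\in\{2,3,4\}$.

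The proof of Theorem~\ref{thm:large} also gives the sharp form of Theorem~\ref{thm:TO} for large $k$. This answers the question of Temur and \"Ozcan in the negative for $p<\infty$.

\begin{theorem}\label{thm:poincare}
Let $k\geq k_0$, $1\leq p\leq\infty$ and $S\subset\Z$. Then
\[
\|\chi_S^{(k)}\|_p\geq c_{k,p}\|\chi_S'\|_p,
\qquad
c_{k,p}:=\begin{cases}2^{(k-1)/2}&k\text{ odd},\\ 2^{k/2-1+1/p}&k\text{ even}.\end{cases}
\]
The constant is optimal. If $p<\infty$, it is optimal even among finite sets.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|cccc|}
\hline
$k$ & $2$ & $3,4$ & $5\leq k<k_0$ & $k\geq k_0$\\
\hline
$\Cu_{k,p}$ & $\frac12$ & \fbox{$\frac12$} & \fbox{$>\frac12$ for large $p<\infty$} & \fbox{given by \eqref{eq:exact}}\\
\hline
\end{tabular}
\caption{The uncentered constants of order at least two, with the new entries in boxes.}
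\end{table}

\begin{remark}
The exact value of $\Cu_{k,p}$ for $5\leq k<k_0$ remains open. We have not tried to minimize $k_0$.
\end{remark}

\paragraph{Proof strategies}
\begin{enumerate}
\item Theorem~\ref{thm:large} rests on a rigidity statement, Proposition~\ref{prop:rigid}. Away from a set of defects, $\chi_S$ follows one of a short list of periodic patterns, and every defect makes $\chi_S^{(k)}$ very large. This is a quantitative relative of the theorem of Szeg\H o and Helson that a finitely valued sequence with a spectral gap is periodic. We follow Borichev, Sodin and Weiss \cite{BSW} in using a high power of a polynomial that is small on an arc, the pigeonhole principle, and cyclotomic polynomials. Taking the small polynomial to have integer coefficients is an idea of Fekete \cite{Fe}.
\item Maximal operators are not local. Lemma~\ref{lem:far} shows that, on a periodic stretch, the rest of $S$ acts only as a lower cutoff of bounded variation. It then suffices to compare the patterns, with all possible cutoffs.
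\item Theorem~\ref{thm:34} follows from a majorization argument that starts from the convexity observed in \cite{LMPW}.
\item For Theorem~\ref{thm:5} we use a distant block of $S$ to cut off the maximal function of a set of period $11$ at height $\frac12$.
\end{enumerate}

\section{Preliminaries}

When a statement applies to both operators we write $\M$ for $\M^\bullet$. An interval is \emph{admissible at $n$} if it occurs in the supremum defining $\M f(n)$.

\subsection{Majorization}

We use the following variant of Karamata's inequality.

\begin{lemma}\label{lem:major}
Let $y:\Z\to\R$ and $z:\Z\to\Z$ be bounded, and suppose that
\begin{equation}\label{eq:major}
\sum_n(|y(n)|-\tau)_+\leq\sum_n(|z(n)|-\tau)_+\qquad\text{for }\tau=0,1,2,\dots,
\end{equation}
where the sums may be infinite. Then $\|y\|_p\leq\|z\|_p$ for all $1\leq p\leq\infty$.
\end{lemma}

\begin{proof}
For $p=\infty$ take $\tau=\|z\|_\infty$. For $p<\infty$, the piecewise linear interpolant of $t^p$ at the nonnegative integers dominates $t^p$, and it is a nonnegative combination of the functions $(t-\tau)_+$.
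\end{proof}

\subsection{The uncentered maximal function near the boundary of a set}\label{sec:boundary}

Let $S\neq\emptyset$ contain no half-line. We call the maximal intervals of $S$ \emph{blocks}, those of $\Z\setminus S$ \emph{gaps}, and both of them \emph{runs}. With $\Delta\phi(n)=\phi(n-1)-2\phi(n)+\phi(n+1)$, put
\[
g:=1-\chi_S,\qquad V:=2(1-\Mu\chi_S),\qquad a:=-\Delta V.
\]
We write arguments as subscripts. Note that $V_n=2\inf_{J\ni n}A_Jg$, so $V\geq0$, and $V=0$ on $S$. In the next lemma, the sign of $a$ and the bounds $V_1,a_1\leq1$ are from \cite{LMPW}. We also need the dependence on the length of the block.

\begin{lemma}\label{lem:boundary}
We have $a\leq0$ on $S$ and $a\geq0$ off $S$. Suppose that a block of length $\ell$ has right endpoint $0$, and put $c=2/(\ell+1)$. Then $V_1\leq c$. If moreover $2\notin S$, then
\[
a_1=2V_1-V_2\leq c\qquad\text{and}\qquad V_2-V_1\leq\tfrac13.
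\]
\end{lemma}

\begin{proof}
The sign on $S$ is clear. Let $u=\Mu\chi_S$ and $n\notin S$, and let $J\ni n$ have $K$ points, $N\geq1$ of them in $S$. If both $n-1$ and $n+1$ lie in $J$, then $u(n\pm1)\geq N/K$. Otherwise $n$ is an endpoint of $J$. Deleting it, or adding its outer neighbor, gives
\[
u(n-1)+u(n+1)\geq\frac N{K-1}+\frac N{K+1}\geq\frac{2N}K.
\]
Hence $a_n\geq0$.

The interval $[1-\ell,1]$ gives $V_1\leq c$. Now let $2\notin S$. To bound $a_1$, take $J\ni2$ with $K$ points and put $t=2A_Jg$. We must show $2V_1\leq c+t$. This is clear if $t\geq c$ or $1\in J$. Otherwise $J=[2,K+1]$ and $2/K\leq t<c$, so $K>\ell+1$. The interval $[1-\ell,K+1]$ then gives
\[
V_1\leq\frac{Kt+(\ell+1)c}{K+\ell+1}\leq\frac{t+c}2.
\]
Finally, an interval $J\ni1$ with $K$ points has $N\leq K-1$ points in $S$. Using $J\cup\{2\}$, we get $A_J\chi_S-u(2)\leq\frac{K-1}{K(K+1)}\leq\frac16$.
\end{proof}

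Any endpoint of a gap can be moved to the position $1$ of the lemma by a translation and a reflection. For a gap of length at least two, $\sum_\partial$ denotes the sum over its one or two endpoints, each normalized in this way. Let $b$ be the sum of $a$ over the interior of the gap. Telescoping gives
\begin{equation}\label{eq:b}
b=\sum\nolimits_\partial(V_2-V_1)=\sum\nolimits_\partial(V_1-a_1)\leq\tfrac23.
\end{equation}
For an unbounded gap we have used that $V$ is bounded and concave there, so that $V'\to0$.

\begin{corollary}\label{cor:runs}
The sum of $|a|$ is at most $2$ over a bounded run and at most $1$ over an unbounded run. On runs of length at least two, $|a|\leq1$.
\end{corollary}

\begin{proof}
We have $V\leq1$ next to $S$. This settles blocks, where $|a_n|=V_{n-1}+V_{n+1}$, and gaps of length one. On a longer gap the sum of $a$ is $\sum_\partial V_1$, and the pointwise bound follows from Lemma~\ref{lem:boundary} and \eqref{eq:b}.
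\end{proof}

\subsection{Periodic sets}

\begin{lemma}\label{lem:periodic}
Let $h:\Z\to\{0,1\}$ have period $N$ and mean $\mu<1$. Then $\M h(n)\geq\frac{2N}{2N-1}\mu$, and $\M h(n)$ is attained on an interval contained in $[n-N+1,n+N-1]$.
\end{lemma}

\begin{proof}
For the inequality use $\{n\}$ if $h(n)=1$, and $[n-N+1,n+N-1]$ if $h(n)=0$. Unless $h=0$, we may therefore restrict to intervals with average above $\mu$. If such an interval reaches $n-N$ or $n+N$, delete $N$ points from that end, or from both ends in the centered case. The result is admissible at $n$ and has a larger average.
\end{proof}

Part (i) of the next lemma is the transference used in \cite{LMPW}.

\begin{lemma}\label{lem:transfer}
Let $h:\Z\to\{0,1\}$ be periodic and nonconstant, and let $k\geq1$. Then
$C^\bullet_{k,p}\geq\|U^{(k)}\|_{p,\per}/\|h^{(k)}\|_{p,\per}$
in each of the following cases:
\begin{enumerate}
\item $U=\M^\bullet h$ and $1\leq p\leq\infty$;
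\item $\bullet=\mathrm u$, $U=\max\{\Mu h,\frac12\}$ and $1\leq p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The denominator is nonzero because bounded polynomials are constant. For $p=\infty$, test with $h$. For $p<\infty$, let $N$ be a period and put $f_m=h\chi_{[0,mN)}$. Then
\[
\|f_m^{(k)}\|_p^p=mN\|h^{(k)}\|_{p,\per}^p+O(1)\qquad(m\to\infty).
\]
Since $f_m\leq h$, Lemma~\ref{lem:periodic} gives $\M f_m=\M h$ on $[N,(m-1)N)$. This proves (i).

For (ii), replace $f_m$ by $f_m+\chi_{[r,2r]}$ with $r$ large. The display remains true uniformly in $r$, and $\Mu(f_m+\chi_{[r,2r]})\to\max\{\Mu f_m,\frac12\}$ pointwise as $r\to\infty$. Let $r\to\infty$ and then $m\to\infty$.
\end{proof}

For $\phi$ of period $N$ write $\phi(n)=\sum_\theta\ft\phi(\theta)e^{in\theta}$, where $\theta$ runs over the multiples of $2\pi/N$ in $(-\pi,\pi]$. We set $\ft\phi=0$ at all other frequencies. Differentiation multiplies $\ft\phi(\theta)$ by $e^{i\theta}-1$, so
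\begin{equation}\label{eq:fourier}
\max_\theta|\ft\phi(\theta)||e^{i\theta}-1|^k\leq\|\phi^{(k)}\|_{p,\per}\leq\sum_\theta|\ft\phi(\theta)||e^{i\theta}-1|^k.
\end{equation}
Put $\rho:=|e^{3\pi i/4}-1|=2\cos\frac\pi8=\sqrt{2+\sqrt2}$. If $\phi$ has period $6$ or $8$, then
\begin{equation}\label{eq:top}
\big|\phi^{(k)}(n)-(-1)^{n+k}2^k\ft\phi(\pi)\big|\leq8\rho^k\|\phi\|_\infty.
\end{equation}

\begin{definition}
Let $\Pat$ be the set of all $h:\Z\to\{0,1\}$ that have period $6$ or $8$ and satisfy $\ft h(\pi)=0$.
\end{definition}

Up to translation and the map $h\mapsto1-h$, the nonconstant members of $\Pat$ are $\hu$ and
\begin{equation}\label{eq:list}
\overline{100},\quad\overline{110000},\quad\overline{1100},\quad\overline{11000000},\quad\overline{10010000},\quad\overline{11110000},\quad\overline{10110100}.
\end{equation}
Indeed, $\ft h(\pi)=0$ says that a period contains as many ones at even places as at odd places. There are $\binom63=20$ such words of length $6$ and $\binom84=70$ of length $8$. The constants, the list \eqref{eq:list} and $\hu$ account for $2+6+12$ and $2+4+16+16+8+8+16$ of them.

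For a nonconstant $h\in\Pat$ with minimal period $N$, let $\theta_h$ be the largest multiple of $2\pi/N$ below $\pi$. Thus $\theta_h=\frac{2\pi}3,\frac\pi2,\frac{2\pi}3,\frac{3\pi}4$ for $N=3,4,6,8$. Along \eqref{eq:list}, the number $N|\ft h(\theta_h)|$ equals $1$, $1$, $\sqrt2$, $\sqrt2/\rho$, $\rho$, $2/\rho$, $\sqrt2\rho$, and for $\hu$ it equals $\sqrt2$. Hence
\begin{equation}\label{eq:patternlower}
\|h^{(k)}\|_{p,\per}\geq\tfrac1{16}|e^{i\theta_h}-1|^k.
\end{equation}

\section{Proof of the Main Results}

We treat large $k$ first and small $k$ afterwards.

\subsection{Proof of Theorem \ref{thm:large}}\label{sec:large}

Fix $k\geq k_0$, $p$ and $\bullet$, and let $\Gamma$ be the right side of \eqref{eq:exact}. Lemma~\ref{lem:transfer} and its proof give $C^\bullet_{k,p}\geq\Gamma$ with the stated test functions, so only the upper bound remains. The Fourier coefficient of $\M^\bullet h_\bullet$ at $\pi$ has modulus $\frac18\cdot\frac16$ for $\bullet=\mathrm u$ and $\frac18\cdot\frac{178}{585}$ for $\bullet=\mathrm c$. By \eqref{eq:fourier} and \eqref{eq:top},
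\begin{equation}\label{eq:Gamma}
\Gamma\geq2^{-9}(2/\rho)^k.
\end{equation}

We begin with a trigonometric polynomial that is small on an arc slightly larger than $[-\frac{3\pi}4,\frac{3\pi}4]$. Set
\begin{gather*}
t:=|e^{i\theta}-1|^2,\qquad s:=t(t-2)(t-3)=2-2\cos\theta+2\cos2\theta-2\cos3\theta,\\
P(\theta):=q(s),\qquad\text{where }q(s):=s(s-1)(s-2)(s^2-s-1).
\end{gather*}
Then $P$ is a Laurent polynomial of degree $15$ in $e^{i\theta}$ with integer coefficients.

\begin{lemma}\label{lem:poly}
We have $|P|\leq2^{15}$ everywhere, and $P(\theta)>0$ for $\frac{3\pi}4<|\theta|\leq\pi$. On the arc where $t\leq\frac{55}{16}$, we have $|P|\leq\frac23$ and $|dP/d\theta|\leq144$.
\end{lemma}

\begin{proof}
The cubic $t(t-2)(t-3)$ has critical values $(20\pm14\sqrt7)/27$, and it equals $\frac{8855}{4096}$ at $t=\frac{55}{16}$. Hence $s\in[-\frac23,\frac{13}6]$ on the arc. We check that $|q|\leq\frac23$ on this interval.
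\begin{itemize}
\item On $[-\frac23,0]$ we have $r:=s^2-s\in[0,\frac{10}9]$, so $|q|=|r(r-1)||s-2|\leq\frac14\cdot\frac83$.
\item On $[0,2]$ we have $|s(s-1)(s-2)|\leq\frac25$ and $|s^2-s-1|\leq\frac54$.
\item On $(2,\infty)$ the function $q$ is positive and increasing, and $q(\frac{13}6)=\frac{5005}{7776}$.
\end{itemize}
By Markov's inequality, a polynomial of degree $d$ bounded by $H$ on an interval of length $L$ has derivative bounded by $2d^2H/L$ there. So $|dq/ds|\leq\frac{200}{17}<12$ on $[-\frac23,\frac{13}6]$, and clearly $|ds/d\theta|\leq12$.

For all $\theta$ we have $-\frac23\leq s\leq8$, so $|P|\leq q(8)=18480$. Finally, if $\frac{3\pi}4<|\theta|\leq\pi$, then $t>2+\sqrt2$ and $s-2=(t-1)(t^2-4t+2)>0$.
\end{proof}

\begin{lemma}\label{lem:classify}
Let $h:\Z\to\{0,1\}$ be periodic, and suppose that $P(\theta)=0$ whenever $\ft h(\theta)\neq0$. Then $h\in\Pat$.
\end{lemma}

\begin{proof}
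Let $\ft h(\theta)\neq0$, and let $d$ be the order of the root of unity $-e^{i\theta}$. Cyclotomic polynomials are irreducible, so $P(\pi-2\pi/d)=0$. Lemma~\ref{lem:poly} then forces $2\leq d\leq8$. In particular $\ft h(\pi)=0$. The $\pm1$-valued function $G(n)=(-1)^n(2h(n)-1)$ therefore has mean zero, and
\[
G=G_5+G_7+(G_6+G_8)
\]
with each $G_j$ real and of period $j$.

If a sum of functions with pairwise coprime periods takes at most two values, then at most one summand is nonconstant. This is because every combination of values occurs, by the Chinese remainder theorem. A $\pm1$-valued function of mean zero cannot have an odd period, so $G_5$ and $G_7$ are constant. Thus $h$ is the sum of a function of period $6$ and one of period $8$.

By the same principle, each of $n\mapsto h(2n)$ and $n\mapsto h(2n+1)$ has period $3$ or $4$. Their means agree, since $\ft h(\pi)=0$. If the common mean is $\frac13$ or $\frac23$, both have period $3$. Otherwise both have period $4$.
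\end{proof}

\begin{proposition}\label{prop:rigid}
Let $f:\Z\to\{0,1\}$ and $X:=\{n:|f^{(k)}(n)|>8\rho^k\}$. There is a set $E\subset\Z$ with the following properties.
\begin{enumerate}
\item $\|\chi_E\|_p\leq2^{-736}k^{-1}\rho^{-k}\|f^{(k)}\chi_X\|_p$.
\item On each interval $I\subset\Z\setminus E$ with more than $2^{720}$ points, $f$ agrees with a member of $\Pat$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a $2\pi$-periodic Lipschitz function $\psi=\sum_jc_je^{ij\theta}$, put $T_\psi\phi(n)=\sum_jc_j\phi(n+j)$. Products of symbols correspond to compositions. By Cauchy--Schwarz and Parseval, the norm of $T_\psi$ on each of the spaces $\ell^r(\Z)$, $1\leq r\leq\infty$, satisfies
\begin{equation}\label{eq:wiener}
\|T_\psi\|\leq\sum_j|c_j|\leq\sup|\psi|+2\sup|d\psi/d\theta|.
\end{equation}
We take $\psi=P^{24}$, which has degree $360$, and define $E:=\{n:T_\psi f(n)\neq0\}$.

(i) Let $\psi_0$ be the continuous function that equals $\psi$ where $t\leq\frac{55}{16}$ and is constant on the complementary arc. By Lemma~\ref{lem:poly}, \eqref{eq:wiener} and $(3/2)^{23}>11000$,
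\[
\|T_{\psi_0}\|\leq(\tfrac23)^{24}+2\cdot24\cdot144\,(\tfrac23)^{23}<\tfrac23.
\]
The function $\psi_1:=(\psi-\psi_0)(e^{i\theta}-1)^{-k}$ is Lipschitz, and it is supported where $|e^{i\theta}-1|\geq\rho_1:=\sqrt{55}/4$. We have $0\leq\psi,\psi_0\leq2^{360}$, and Bernstein's inequality gives $|d\psi/d\theta|\leq360\cdot2^{360}$. Also $(\rho_1/\rho)^2>1.0068>2^{1/105}$, so $(\rho_1/\rho)^k\geq2^{k/210}\geq2^{1100}k^2$ for $k\geq k_0$. Therefore
\[
\|T_{\psi_1}\|\leq(721+2k)2^{360}\rho_1^{-k}\leq2^{-738}k^{-1}\rho^{-k}.
\]
Now write
\[
T_\psi f=T_{\psi_0}f+T_{\psi_1}(f^{(k)}\chi_{\Z\setminus X})+T_{\psi_1}(f^{(k)}\chi_X).
\]
The left side is integer valued. The first two terms on the right are bounded by $\frac23$ and $\frac1{12}$. Hence $\chi_E\leq4|T_{\psi_1}(f^{(k)}\chi_X)|$, and (i) follows.

(ii) Let $w_n=(f(n-360),\dots,f(n+359))\in\{0,1\}^{720}$. The first and last coefficients of $\psi$ equal $1$. So for $n\in I$, the equation $T_\psi f(n)=0$ reads $w_{n+1}=Bw_n$ with a fixed invertible companion matrix $B$. By the pigeonhole principle, $w_i=w_j$ for some $i<j$ in $I$. The sequence $(B^{n-i}w_i)_{n\in\Z}$ is then periodic, takes values in $\{w_i,\dots,w_{j-1}\}$, and agrees with $w_n$ on $I$. It defines a periodic $h:\Z\to\{0,1\}$ with $T_\psi h=0$ on $\Z$ and $h=f$ on $I$. By Lemma~\ref{lem:classify}, $h\in\Pat$.
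\end{proof}

Next we describe the maximal function on a periodic stretch.

\begin{lemma}\label{lem:far}
Suppose that $f:\Z\to\{0,1\}$ agrees with $h\in\Pat$ on a possibly unbounded interval $I$. There is a function $\Lambda:\Z\to[0,1]$, with variation at most $400$ on $I$, such that
\[
\M f(n)=\max\{\M h(n),\Lambda(n)\}\qquad\text{whenever }[n-7,n+7]\subset I.
\]
\end{lemma}

\begin{proof}
If $h=1$, take $\Lambda=1$. Otherwise let $\mu$ be the mean of $h$ and put $\lambda_0=\frac{16}{15}\mu$. Let $\Lambda(n)$ be the supremum of $\lambda_0$ and of the averages $A_Jf$ over all $J\not\subset I$ that are admissible at $n$. By Lemma~\ref{lem:periodic}, $\M h\geq\lambda_0$ and the asserted identity holds.

Put $\delta(n)=\max_\pm(\Lambda(n)-\Lambda(n\pm1))_+$. The variation of $\Lambda$ on $I$ is at most $2\sum_{n\in I}\delta(n)$. Adding at most two points makes an interval $J$ as above admissible at a given neighbor of $n$. Hence
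\[
\Lambda(n\pm1)\geq(1-2/|J|)A_Jf.
\]
Suppose that $\delta(n)>0$. Then $\Lambda(n)>\lambda_0$, and $\Lambda(n)$ cannot be approached by arbitrarily long intervals. So it is attained on some interval $J_n$, and
\begin{equation}\label{eq:delta}
\delta(n)\leq2\Lambda(n)/|J_n|.
\end{equation}
The points $n\in I$ with $J_n\supset I$ therefore contribute at most $2$ to the sum of $\delta$. For the other points, $J_n$ leaves $I$ on exactly one side.

Call $J$ a \emph{left interval} if $\min J\notin I$ and $\max J\in I$. These exist only if $I$ is bounded below. Define $\Lambda^-$ like $\Lambda$, using left intervals only. Let $d=48$ in the uncentered case and $d=24$ in the centered case. Let $n\in I$ with $n\geq\min I+48$, and let $J$ be a left interval admissible at $n$ with $A_Jf\geq\lambda_0$. The last $48$ points of $J$ lie in $I$, and $f$ has average $\mu$ on them. Deleting them gives a left interval admissible at $n-d$, and increases the average by
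\[
\frac{48(A_Jf-\mu)}{|J|-48}\geq\frac{3A_Jf}{|J|}.
\]
Thus $\Lambda^-(n-d)-\Lambda^-(n)\geq0$ for all such $n$. If $J_n$ is a left interval, then $\Lambda^-(n)=\Lambda(n)$, and by \eqref{eq:delta} this difference is at least $\delta(n)$. The differences telescope to a sum of at most $d\leq48$. The first $48$ points of $I$ contribute at most $48$ more. The right side of $I$ is symmetric, so $\sum_{n\in I}\delta(n)\leq2+2\cdot96\leq200$.
\end{proof}

The last ingredient says that no pattern does better than $h_\bullet$, whatever the cutoff.

\begin{lemma}\label{lem:compare}
Let $h\in\Pat$, $0\leq\lambda\leq1$ and $U_\lambda=\max\{\M h,\lambda\}$. Then $\|U_\lambda^{(k)}\|_{p,\per}\leq\Gamma\|h^{(k)}\|_{p,\per}$.
\end{lemma}

\begin{proof}
This is trivial for constant $h$. Each pattern in \eqref{eq:list}, and its complement, is invariant under a reflection $n\mapsto m-n$ with $m$ odd. In the order of the list, one can take $m=3,1,1,1,3,3,5$. The function $U_\lambda$ inherits this symmetry and the period of $h$, so $\ft U_\lambda(\pi)=0$. By \eqref{eq:fourier} and \eqref{eq:patternlower},
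\[
\|U_\lambda^{(k)}\|_{p,\per}\leq8|e^{i\theta_h}-1|^k\leq128\|h^{(k)}\|_{p,\per},
\]
and $128\leq\Gamma$ by \eqref{eq:Gamma}.

It remains to treat $h\in\{\hu,\hc\}$. These two patterns have the same value of $\|h^{(k)}\|_{p,\per}$, so it suffices to prove the pointwise bound
\begin{equation}\label{eq:pointwise}
|U_\lambda^{(k)}|\leq|(\M^\bullet h_\bullet)^{(k)}|.
\end{equation}
Write $\beta(\lambda)=|\ft U_\lambda(\pi)|$ and $[x]=\max\{x,\lambda\}$. Lemma~\ref{lem:periodic} reduces the maximal functions to a finite computation, with the following result.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 &\text{values on }\{0,\dots,7\}&8\beta(\lambda)&\max_\lambda8\beta(\lambda)\\\hline
\Mu\hu&(1,1,1,\frac34,\frac23,1,\frac23,\frac34)&2[\frac34]-2[\frac23]&\frac16\\
\Mu\hc&(1,1,\frac45,1,1,\frac23,\frac8{13},\frac23)&[\frac45]+[\frac8{13}]-2[\frac23]&\frac2{15}\\\hline
\Mc\hc&(1,1,\frac45,1,1,\frac59,\frac8{13},\frac59)&[\frac45]+[\frac8{13}]-2[\frac59]&\frac{178}{585}\\
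\Mc\hu&(1,1,1,\frac35,\frac59,1,\frac59,\frac35)&2[\frac35]-2[\frac59]&\frac4{45}
\end{array}
\]
In each row, $\ft U_\lambda(\pi)$ does not change sign as $\lambda$ varies. In the first and third rows the maximum is attained at $\lambda=0$. Put $\eta=8(\rho/2)^k<10^{-3}$.

If $h\neq h_\bullet$, then $\beta(\lambda)$ is smaller by at least $\frac1{240}>2\eta$ than the value $\beta(0)$ belonging to $h_\bullet$. So \eqref{eq:pointwise} follows from \eqref{eq:top}.

Let $h=h_\bullet$ and $\lambda_*=\min\M h$. We may assume $\lambda\geq\lambda_*$, since otherwise $U_\lambda=U_0$. On $[\lambda_*,1]$ the function $\beta$ is convex, with $\beta(\lambda_*)=\beta(0)\geq\frac1{48}$ and $\beta(1)=0$. Hence
\[
\beta(0)-\beta(\lambda)\geq\tfrac1{48}(\lambda-\lambda_*),
\qquad\text{while}\qquad
\|U_0-U_\lambda\|_\infty\leq\lambda-\lambda_*.
\]
By \eqref{eq:top}, there is a sign independent of $\lambda$ for which $Y_\lambda(n):=\pm(-1)^n2^{-k}U_\lambda^{(k)}(n)$ satisfies $|Y_\lambda-\beta(\lambda)|\leq\eta$. Thus $Y_0+Y_\lambda\geq\frac1{48}-2\eta>0$. Applying \eqref{eq:top} to $U_0-U_\lambda$ gives $Y_0-Y_\lambda\geq(\frac1{48}-\eta)(\lambda-\lambda_*)\geq0$. So $|Y_\lambda|\leq Y_0$, which is \eqref{eq:pointwise}.
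\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $f=\chi_S$ with $\|f^{(k)}\|_p<\infty$, let $u=\M f$, and take $E$ and $X$ from Proposition~\ref{prop:rigid}. Any function with values in $[0,1]$ has $k$th derivative bounded by $2^{k-1}$.

If $E=\emptyset$, then $f\in\Pat$. For $p<\infty$ this makes $f$ constant, and for $p=\infty$ we apply Lemma~\ref{lem:compare} with $\lambda=0$. So assume $E\neq\emptyset$. By Proposition~\ref{prop:rigid}(i) and \eqref{eq:Gamma},
\begin{equation}\label{eq:pay}
2^{722}k\,2^k\|\chi_E\|_p\leq\Gamma\|f^{(k)}\chi_X\|_p.
\end{equation}
This settles $p=\infty$. Now let $p<\infty$, so that $E$ is finite.

Divide $\Z$ into cells $Q=[m,m+23]$ with $m\in24\Z$. Call $Q$ \emph{good} if $[m-7,m+23+k+2^{720}]$ misses $E$, and \emph{bad} otherwise. The bad cells contain at most $2^{721}k|E|$ points in total.

A good cell $Q$ lies in a component $I$ of $\Z\setminus E$ on which $f$ agrees with some $h\in\Pat$. On $Q$ we have $f^{(k)}=h^{(k)}$, so $Q\cap X=\emptyset$ by \eqref{eq:top}. Take $\Lambda$ from Lemma~\ref{lem:far}. Let $U=\max\{\M h,\Lambda(m)\}$, and let $\varepsilon_Q$ be the variation of $\Lambda$ on the window $[m,m+23+k]$. Then $|u-U|\leq\varepsilon_Q$ on this window. Hence on $Q$,
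\[
|u^{(k)}|^p\leq|U^{(k)}|^p+p\,2^{(k-1)(p-1)}2^k\varepsilon_Q\leq|U^{(k)}|^p+2\cdot2^{kp}\varepsilon_Q.
\]
Since $24$ is a period of $h$, Lemma~\ref{lem:compare} gives
\[
\sum_Q|u^{(k)}|^p\leq\Gamma^p\sum_Q|f^{(k)}|^p+48\cdot2^{kp}\varepsilon_Q.
\]
Each point lies in at most $k$ windows, and $\Z\setminus E$ has at most $2|E|$ components. So the numbers $\varepsilon_Q$ add up to at most $800k|E|$. Summing over good and bad cells and using \eqref{eq:pay}, we obtain
\[
\|u^{(k)}\|_p^p\leq\Gamma^p\|f^{(k)}\chi_{\Z\setminus X}\|_p^p+2^{722}k\,2^{kp}|E|\leq\Gamma^p\|f^{(k)}\|_p^p.\qedhere
\]
\end{proof}

\begin{remark}
For $p=\infty$ it matters that infinite sets are allowed, as they are in \cite{LMPW}. A finite nonempty set has $E\neq\emptyset$, so by \eqref{eq:pay} its ratio is far below $\Gamma$.
\end{remark}

\subsection{Proof of Corollary \ref{cor:asymp} and Theorem \ref{thm:poincare}}

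\begin{proof}[Proof of Corollary \ref{cor:asymp}]
The frequencies $\pm\frac{3\pi}4$ contribute $-\frac{\sqrt2}4\cos\frac{3\pi n}4$ to $\hu(n+1)$, and $e^{3\pi i/4}-1=\rho e^{7\pi i/8}$. So the denominator in \eqref{eq:exact} is $\frac{\sqrt2}4m_{k,p}\rho^k+O(2^{k/2})$. By \eqref{eq:top}, the numerator is $\beta2^k+O(\rho^k)$, where $8\beta=\frac16$ for $\bullet=\mathrm u$ and $8\beta=\frac{178}{585}$ for $\bullet=\mathrm c$. Since $\sqrt2/\rho<\rho/2$, both relative errors are $O((\rho/2)^k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
The pattern $h=\overline{1100}$ satisfies $h''(n)=1-2h(n+1)$. It follows that $\|h^{(k)}\|_{p,\per}=c_{k,p}\|h'\|_{p,\per}$. This gives optimality, by testing with $h$ for $p=\infty$ and with $h\chi_{[0,4m)}$ for $p<\infty$. If a nonconstant $h\in\Pat$ is not a translate of this pattern, then \eqref{eq:patternlower} gives $\|h^{(k)}\|_{p,\per}\geq3^{k/2}/16\geq c_{k,p}$. So the periodic version of the inequality holds throughout $\Pat$.

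Now let $f=\chi_S$ with $\|f^{(k)}\|_p<\infty$, and keep the notation of Section~\ref{sec:large}. The case $E=\emptyset$ has just been treated. Since $c_{k,p}\leq\rho^k$, Proposition~\ref{prop:rigid}(i) gives
\[
2^{721}k\,c_{k,p}\|\chi_E\|_p\leq\|f^{(k)}\chi_X\|_p.
\]
This settles $p=\infty$. For $p<\infty$, it bounds the sum of $c_{k,p}^p|f'|^p$ over the bad cells by $\|f^{(k)}\chi_X\|_p^p$. The good cells miss $X$, and on each of them the periodic inequality applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:34}}

The lower bound is from \cite{LMPW}: the pattern $h=\overline{100}$ has $\Mu h=\frac12(1+h)$, and Lemma~\ref{lem:transfer} applies. For the upper bound we may assume that $S$ is nonempty and contains no half-line, since otherwise $\Mu\chi_S$ is constant. In the notation of Section~\ref{sec:boundary}, we must show $\|V^{(k)}\|_p\leq\|g^{(k)}\|_p$. We do so with Lemma~\ref{lem:major}.

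\begin{proof}[Proof for $k=3$]
Let $a^*=-\Delta g$, $y=a'$ and $z=(a^*)'$. Like $a$, the function $a^*$ is nonpositive on blocks and nonnegative on gaps. Its modulus is $2$ on runs of length one, $1$ at the endpoints of longer runs, and $0$ elsewhere.

We use Corollary~\ref{cor:runs}. If $n$ and $n+1$ lie in different runs, then $|y_n|=|a_n|+|a_{n+1}|\leq|z_n|$. If they lie in the same run, then $|y_n|\leq1$. So for $\tau\geq1$, \eqref{eq:major} holds term by term.

For $\tau=0$, the signs give $\|y\|_1=\sum_R\var(a\chi_R)$ and $\|z\|_1=\sum_R\var(a^*\chi_R)$, where $R$ ranges over the runs. We have $\var(a\chi_R)\leq2$ if $R$ is unbounded or has length two, and $\var(a\chi_R)\leq4$ otherwise. For $a^*$ these bounds are equalities.
\end{proof}

\begin{proof}[Proof for $k=4$]
Let $y=\Delta^2V$ and $z=\Delta^2g$. Fix an integer $\tau\geq0$ for which the right side of \eqref{eq:major} is finite.

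\medskip\noindent\underline{Points of $S$.}
Let $n$ lie in a block of length $\ell$, and put $c=2/(\ell+1)$. With $\sigma^\pm(\phi)=4\phi_{n\pm1}-\phi_{n\pm2}$ we have
\[
-y_n=\sigma^+(V)+\sigma^-(V),\qquad-z_n=\sigma^+(g)+\sigma^-(g).
\]
According as $(g_{n+1},g_{n+2})$ is $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$, the number $\sigma^+(g)$ is $0$, $-1$, $4$ or $3$. Correspondingly, $\sigma^+(V)$ is $0$, $-V_{n+2}$, $4V_{n+1}$ or $2V_{n+1}+a_{n+1}$. By Lemma~\ref{lem:boundary} and symmetry, $\sigma^\pm(V)=\vartheta_\pm\sigma^\pm(g)$ with $0\leq\vartheta_\pm\leq c$.

This gives $|y_n|\leq|z_n|$ unless $\sigma^+(g)$ and $\sigma^-(g)$ have opposite signs. In that case $\ell=2$, and the two values are $-1$ and some $m\in\{3,4\}$. Then again $|y_n|\leq\frac23m\leq m-1=|z_n|$.

At isolated points of $S$ we keep part of the surplus. To each endpoint of a gap of length at least two, normalized to position $1$, attach the numbers
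\[
\gamma:=g_{-1},\qquad\kappa:=\gamma\min\{1,3-2V_1-a_1\}.
\]
Lemma~\ref{lem:boundary} gives $V_{-1}\leq\gamma$ and
\begin{equation}\label{eq:cases}
V_1,a_1\leq\tfrac23\quad\text{if }\gamma=0;
\qquad
V_1,a_1\leq1\ \text{ and }\ \kappa\geq1-a_1\quad\text{if }\gamma=1.
\end{equation}
Let $n$ be an isolated point of $S$, and let $K\leq2$ be the sum of the numbers $\kappa$ attached to its neighbors. Then $|z_n|\geq6$ and $|y_n|\leq|z_n|-K$. For $\tau\leq3$ it follows that
\[
(|y_n|-\tau)_++K\leq(|z_n|-\tau)_+,
\]
and there are only finitely many such $n$. It therefore suffices to prove, for every gap $R$, that
\begin{equation}\label{eq:gap}
\sum_R(|y|-\tau)_+\leq\sum_R(|z|-\tau)_++
\begin{cases}\sum_\partial\kappa&\text{if }\tau\leq3\text{ and }|R|\geq2,\\0&\text{otherwise}.\end{cases}
\end{equation}

\medskip\noindent\underline{Gaps of length one.}
If $R=\{1\}$, then $0\leq y_1=V_{-1}+6V_1+V_3\leq z_1$.

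\medskip\noindent\underline{Gaps of length two.}
At either endpoint, $z_1=\gamma+2$ and $y_1=V_{-1}+3a_1-V_2\geq-1$. If $\gamma=0$, then $|y_1|\leq2=z_1$. If $\gamma=1$, then $y_1\leq4$, and $V_2=2V_1-a_1$ gives
\[
y_1-3\leq4a_1-2V_1-2\leq3-2V_1-a_1.
\]
In both cases $|y_1|\leq z_1+\kappa\leq4$, and \eqref{eq:gap} follows.

\medskip\noindent\underline{Longer gaps.}
At an endpoint, and at an interior point $i$, we have
\[
z_1=\gamma+3,\qquad y_1=V_{-1}+V_1+2a_1-a_2,\qquad y_i=2a_i-a_{i-1}-a_{i+1}.
\]
Moreover $|z_i|$ is the number of endpoints of $R$ adjacent to $i$. Since $0\leq a\leq1$ on $R$, we get $-1\leq y_1\leq z_1$ and $|y_i|\leq2$. This proves \eqref{eq:gap} if $\tau\geq2$ or $|R|=3$. So let $|R|\geq4$ and $\tau\in\{0,1\}$.

For $\tau=0$, the triangle inequality, \eqref{eq:b} and \eqref{eq:cases} give
\[
\sum_R|y|\leq\sum\nolimits_\partial(\gamma+V_1+3a_1)+4b=\sum\nolimits_\partial(\gamma+5V_1-a_1)\leq\sum\nolimits_\partial(\gamma+4+\kappa).
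\]
For $\tau=1$, choose for each interior point $i$ an interior neighbor $j(i)$. Since $|y_i|\leq\max\{2a_i,a_{i-1}+a_{i+1}\}$, we have $(|y_i|-1)_+\leq a_i+a_{j(i)}$. These terms add up to at most $3b$. Also $(|y_1|-1)_+\leq\gamma+2a_1$. Hence
\[
\sum_R(|y|-1)_+\leq\sum\nolimits_\partial(\gamma+2a_1)+3b=\sum\nolimits_\partial(\gamma+3V_1-a_1)\leq\sum\nolimits_\partial(\gamma+2+\kappa).
\]
In both displays the last expression is the right side of \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:5}}

\begin{proof}
Let $h$ and $v$ be the characteristic functions of $\{0,5,6\}+11\Z$ and $\{4,7\}+11\Z$. Both are even. Off the support of $h$, the function $\Mu h$ equals $\frac23$ on the support of $v$ and is at most $\frac12$ elsewhere. Thus
\[
2\max\{\Mu h,\tfrac12\}=1+h+\tfrac13v.
\]
By Lemma~\ref{lem:transfer}(ii), it suffices to prove
\begin{equation}\label{eq:strict}
\|(h+\tfrac13v)^{(k)}\|_{p,\per}>\|h^{(k)}\|_{p,\per}.
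\end{equation}

For an even function $\phi$ of period $11$ and $x\in\frac k2+\Z$, put
\[
W_k\phi(x):=\sum_m(-1)^m\phi(m)\binom k{k/2+m-x}.
\]
Then $|W_k\phi(x)|=|\phi^{(k)}(x-\frac k2)|$. The function $W_k\phi$ is even and changes sign under translation by $11$. In particular, it vanishes at $\pm\frac{11}2$ when $k$ is odd. Pascal's rule gives
\[
W_{k+1}\phi(x)=W_k\phi(x-\tfrac12)+W_k\phi(x+\tfrac12).
\]
So if $W_k\phi>0$ for $|x|<\frac{11}2$, the same holds at all higher orders. Direct computation gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|rrrrrr}
x&\frac12&\frac32&\frac52&\frac72&\frac92&\frac{11}2\\\hline
W_5h&10&5&0&-4&-5&0\\
W_5v&0&1&5&10&9&0
\end{array}
\qquad
\begin{array}{c|rrrrrr}
x&0&1&2&3&4&5\\\hline
W_6h&20&15&5&-4&-9&-5\\
W_6v&0&1&6&15&19&9
\end{array}
\]
For $k=5$, \eqref{eq:strict} follows from $(\frac{16}3)^p>2\cdot5^p+4^p$, which holds for $p\geq12$. For $k=6$, it follows from $(\frac{46}3)^p>15^p+9^p+2\cdot5^p+4^p$, which holds for $p\geq5$.

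Now let $k\geq7$. The table shows that $W_7v>0$ for $|x|<\frac{11}2$, so the same is true of $W_kv$. Next take $\phi=h(\cdot+2)+h(\cdot-2)$. At $x=0,\dots,5$ the function $W_6\phi$ equals $10,11,11,10,10,5$. Therefore
\[
W_kh(x)+W_kh(x-4)=W_k\phi(x-2)>0\qquad\text{for }0\leq x\leq\tfrac{11}2.
\]
It follows that $|W_kh|$ attains its maximum at a point $|x|<\frac{11}2$ where $W_kh$ is positive. At that point $W_kv>0$ as well. This proves \eqref{eq:strict} for $p=\infty$, and by continuity for all large finite $p$.
\end{proof}

\end{document}
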